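\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Undecidability for symplectic actions of two tori\\ on six manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether two symplectic actions of a $2$-torus on compact, simply connected $6$-manifolds are equivariantly symplectomorphic. This remains true if the smooth action is fixed and the symplectic forms are cohomologous and deformation equivalent. Thus the explicit four dimensional classifications of Delzant and Pelayo have no effective counterpart in dimension six.

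We also prove that no algorithm decides whether a finite list of fixed point data comes from a Hamiltonian action of a $5$-torus on a compact $12$-manifold. For actions of $m$-tori on $2n$-manifolds, the first result extends to all $2\le m<n$ and the second to all $5\le m<n$. For $m=n$ both Hamiltonian problems are solved by Delzant's theorem.
\end{abstract}

\section{Introduction}

We show that the classification of symplectic torus actions, which is explicit for $2$-tori in dimension four, becomes algorithmically unsolvable in dimension six.

Delzant \cite{De} proved that an effective Hamiltonian action of an $n$-torus on a compact connected $2n$-manifold is determined by its momentum polytope, and he described the polytopes which occur. Pelayo \cite{P}, building on \cite{Be,DP}, classified all symplectic actions of $2$-tori on compact $4$-manifolds. Each of these theorems has a \emph{uniqueness} part, which tells when two actions are the same, and an \emph{existence} part, which tells which data occur. A central problem of the subject is to obtain such theorems in higher dimensions; see the closing remark of \cite{P} and the survey \cite{P17}. Our main result concerns the next case for the $2$-torus.

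\begin{theorem}\label{A}
There exist a compact, simply connected $6$-manifold $M$ with an effective smooth action of a $2$-torus, and invariant symplectic forms $\sigma_0,\sigma_1,\sigma_2,\dots$ on $M$, with the following properties.
\begin{itemize}
\item[\rm i)] The forms $\sigma_j$ are cohomologous, and any two of them are joined by a path of invariant symplectic forms.
\item[\rm ii)] A finite description of $(M,\sigma_j)$ with its torus action can be computed from $j$.
\item[\rm iii)] No algorithm decides, given $j$, whether $(M,\sigma_j)$ is equivariantly symplectomorphic to $(M,\sigma_0)$.
\end{itemize}
\end{theorem}

The finite description in ii) consists of rational piecewise linear data (Definition \ref{list}). Karshon and Tolman \cite{KT01,KT03,KT14} showed that such data determine a manifold, and that two of these manifolds are isomorphic exactly when certain maps, called paintings, are homotopic. Theorem \ref{A} shows that their homotopy class cannot be replaced by any complete invariant which can be computed from the data and compared effectively. By i), the difficulty does not lie in the topology of the manifold or of the action.

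The existence part fails too. Suppose that the fixed components of a Hamiltonian torus action are points and $2$-spheres. Its \emph{fixed point data} list, for each component, the momentum value and the isotropy weights. For each sphere they also list the area and the Chern numbers of the weight subbundles of the normal bundle. For a toric manifold these data amount to the Delzant polytope.

\begin{theorem}\label{B}
No algorithm decides whether a given finite list of rational fixed point data belongs to an effective Hamiltonian action of a $5$-torus on a compact, connected symplectic $12$-manifold.
\end{theorem}

Both results propagate to higher dimensions.

\begin{cor}\label{C}
Consider effective Hamiltonian actions of an $m$-torus on compact, connected $2n$-manifolds. The isomorphism problem is undecidable whenever $2\le m<n$. The realization problem for fixed point data is undecidable whenever $5\le m<n$.
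\end{cor}

One always has $m\le n$, and for $m=n$ Delzant's theorem solves both problems. So for these values of $m$ the toric case is the only decidable one.

Section 2 recalls the theorems of Karshon and Tolman. In Section 3 we encode the word problem of a group in the homotopy problem for paintings over a graph. The key point is that braids which commute with a half turn of the sphere give access to a rational map of degree two. In Section 4 we draw these graphs in a square and prove Theorem \ref{A}. In Section 5 we encode Diophantine equations in fixed point data and prove Theorem \ref{B}. Section 6 contains the proof of Corollary \ref{C}.

The work closest to ours is that of Karshon and Tolman, on which we rely. They knew that one skeleton can carry infinitely many inequivalent paintings \cite{KT14}. For recent work on skeleta see Liu \cite{Liu}. Circle actions on $4$-manifolds were treated by Karshon \cite{K} and Henigman \cite{He}. Markov's theorem \cite{Ma} on the homeomorphism problem depends on the fundamental group, and for simply connected manifolds of dimension at least five the diffeomorphism problem is decidable \cite{NW}. Seidel \cite{Se} and McLean \cite{McL} obtained undecidability results for open symplectic manifolds. I know of no earlier result of this kind for torus actions on compact, simply connected symplectic manifolds. Several devices below are borrowed. The concave functions of Section 2 are those of the divisorial polytopes of Ilten and S\"u\ss\ \cite{IS}, and the plane graphs of Section 4 are tropical curves. Proposition \ref{word} uses the idea of Mihailova's fiber product \cite[Ch.~IV]{LS}. The encoding of multiplication by commuting words goes back to B\"uchi and Senger \cite{BS}; see also \cite{CG}.

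\section{Global model}

Throughout this section $T=\R^d/\Z^d$ and $\mathfrak t^*=\R^d$. A \emph{$T$-manifold} is a compact, connected symplectic manifold $(M,\sigma)$ with an effective Hamiltonian $T$-action and a momentum map $\mu$. An \emph{isomorphism} is an equivariant symplectomorphism. If the two momentum images coincide, then an isomorphism preserves the momentum maps. We fix a Delzant polytope $\Delta\subset\R^d$.

\subsection{Skeleta}

We describe the local models in dimension $2d+2$.

A $T$-manifold of this dimension is \emph{tall} if none of its reduced spaces is a single point. An orbit is \emph{exceptional} if all nearby orbits in the same level of $\mu$ have strictly smaller stabilizers. An affine function is \emph{integral} if its linear part has integer coefficients.

Let $U$ be open in $\Delta$, and let $\psi\colon U\to\R$ be locally the minimum of finitely many affine functions with rational slopes. Put
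\begin{align*}
\Pi(\psi)&=\{(\alpha,s)\in U\times\R\mid s\ge-\psi(\alpha)\},\\
Z(\psi)&=\{\alpha\in U\mid \psi\text{ is not integral affine near }\alpha\}.
\end{align*}
We call $\psi$ \emph{unimodular} if, at each point of $\Pi(\psi)$, the primitive normals of the facets through that point are part of a basis of $\Z^{d+1}$. In that case $\Pi(\psi)$ is the momentum image of a toric $(T\times S^1)$-space, which we regard as a Hamiltonian $T$-space.

Suppose that the facets through $(\alpha,-\psi(\alpha))$ have primitive inequalities $\ell_j+\xi_js\ge0$, where $1\le j\le k$. The stabilizer in $T$ of the corresponding orbit is
\[
\{t\in(S^1)^k\mid t_1^{\xi_1}\cdots t_k^{\xi_k}=1\},
\]
and it acts in the standard way on the symplectic slice $\C^k$. The orbit is exceptional if and only if $\sum\xi_j\ge2$, that is, if and only if $\alpha\in Z(\psi)$. There are no other exceptional orbits. The truncation $\{s\le\kappa\}$ has Duistermaat--Heckman function $\psi+\kappa$. Adding an integral affine function to $\psi$ does not change the $T$-space.

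\begin{definition}
A \emph{skeleton} over $\Delta$ is a compact polyhedron $S$ with a map $\pi\colon S\to\Delta$ and, for each $x\in S$, the germ at $\pi(x)$ of a unimodular function $\psi_x$, given up to integral affine functions. We require that $\pi$ map a neighborhood of $x$ homeomorphically onto a neighborhood of $\pi(x)$ in $Z(\psi_x)$, and that $\psi_y$ be the germ of $\psi_x$ at $\pi(y)$ for $y$ near $x$.

A function $\rho\colon\Delta\to\R$ is \emph{compatible} with $S$ if $\rho-\sum_{x\in\pi^{-1}(\alpha)}\psi_x$ is integral affine near $\alpha$, for every $\alpha\in\Delta$.
\end{definition}

The local model labels each point of $S$ by an isotropy representation. The local sums $\sum\psi_x$ differ on overlaps by integral affine functions, and $\Delta$ is simply connected. Hence a compatible function exists, and it is unique up to an integral affine function. Adding a constant makes it positive.

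\subsection{Paintings and lists of ingredients}

We state the results of Karshon and Tolman in the form in which we need them.

By an \emph{immersion} we mean a locally injective continuous map $p\colon Y\to B$ of Hausdorff spaces. Two lifts to $Y$ of a connected subset of $B$ which agree at one point are equal; we refer to this as \emph{unique lifting}. A \emph{painting} of $p$ is a continuous map $f\colon Y\to S^2$ which is injective on every fiber of $p$. Homotopies of paintings are always taken through paintings.

\begin{definition}\label{list}
A \emph{list of ingredients} is a quadruple $(\Delta,S,\rho,f)$, where $S$ is a skeleton over $\Delta$, $\rho$ is a positive compatible function, and $f$ is a painting of $\pi\colon S\to\Delta$. It is a \emph{finite description} if all its items are piecewise linear with rational coefficients, where $S^2$ is identified once and for all with the boundary of a cube.
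\end{definition}

\begin{theorem}[Karshon--Tolman \cite{KT03,KT14}]\label{KT}
\hfill
\begin{itemize}
\item[\rm a)] If $M$ is a tall $T$-manifold, there are a closed oriented surface $\Sigma$ and a homeomorphism $(\mu,f)\colon M/T\to\mu(M)\times\Sigma$ which preserves the orientations of the reduced spaces. The set $M_{\rm exc}\subset M/T$ of exceptional orbits is immersed by $\mu$. If $\Sigma=S^2$, then $f|_{M_{\rm exc}}$ is called a painting of $M$.
\item[\rm b)] Let $M$ and $M'$ be tall, with $\Sigma=S^2$ and with the same momentum image and Duistermaat--Heckman function. They are isomorphic if and only if there is a homeomorphism $M_{\rm exc}\to M'_{\rm exc}$, preserving momentum values and isotropy representations, under which their paintings are homotopic.
\item[\rm c)] For each list of ingredients $(\Delta,S,\rho,f)$ there is a tall $T$-manifold with momentum image $\Delta$, exceptional set $S$, Duistermaat--Heckman function $\rho$ and painting homotopic to $f$.
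\end{itemize}
\end{theorem}

In \cite{KT03} one may also compose a painting with an orientation preserving homeomorphism of $\Sigma$. For $S^2$ this does not change the homotopy class.

The fixed point data of the manifold in c) can be read from $(\Delta,S,\rho)$ alone. The isolated fixed points are the \emph{vertices} of $S$, that is, the points $x$ which correspond to vertices of $\Pi(\psi_x)$. Their weights are given by the local model. Over each vertex $v$ of $\Delta$ there is a fixed sphere of area $\rho(v)$, whose normal Chern numbers are minus the slopes of $\rho$ along the edges at $v$. The manifold is simply connected, since a generic component of $\mu$ is a Morse--Bott function with even indices whose minimum is a sphere.

\section{Monodromy}

In this section there is no symplectic geometry. We construct an immersion of finite graphs for which homotopy of paintings is undecidable. We write $S^2=\C\cup\{\infty\}$. For the standard facts on braids which we use, see \cite{FM}.

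\subsection{Paintings over a graph}

We translate homotopy of paintings into equations in braid groups.

Let $G$ be a finite graph. Assign a finite set $C_v\subset S^2$ to each vertex $v$. To each edge $e$, from $v$ to $w$, assign a geometric braid $f_e$ in $S^2$ which runs from a subset of $C_v$ to a subset of $C_w$. The strands form a graph $Y$, with an immersion $Y\to G$ and a painting $f$.

Let $\Conf(C)$ be the space of injective maps $C\to S^2$, based at the inclusion. Let $f'$ be a second painting of $Y$ which agrees with $f$ over the vertices. Then $f$ and $f'$ are homotopic if and only if there are elements $x_v\in\pi_1(\Conf(C_v))$ such that
\begin{equation}\label{edge}
x_v\cdot f'_e\simeq f_e\cdot x_w\qquad\text{for every edge $e$ from $v$ to $w$}.
\end{equation}
Here $x_v$ and $x_w$ are restricted to the endpoints of the strands of $e$, and $\simeq$ is homotopy with fixed endpoints in the configuration space of those strands. Indeed, $x_v$ is the track of the homotopy over $v$, and \eqref{edge} says that the homotopy extends over $e$.

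For $|C|\ge3$ put $\cM(C)=\Conf(C)/{\rm PSL}_2(\C)$ and $P(C)=\pi_1(\cM(C))$. Then $\Conf(C)\cong{\rm PSL}_2(\C)\times\cM(C)$. So $\pi_1(\Conf(C))\to P(C)$ is onto, and its kernel has order two and is generated by a full rotation of the sphere. The maps which forget points are fibrations. They show that $\cM(C)$ is aspherical and that $P(C)$ is an iterated extension of finitely generated nonabelian free groups. In particular $P(C)$ is finitely generated and has trivial center.

Assume that every edge has at least three strands. For a set $A$ of edges, let $f'_A$ be obtained from $f'$ by inserting a full rotation at the beginning of each edge in $A$. The description of the kernel gives the following.

\begin{lemma}\label{moduli}
The painting $f$ is homotopic to $f'_A$ for some $A$ if and only if the equations \eqref{edge}, read in the spaces $\cM$, have a solution with $x_v\in P(C_v)$.
\end{lemma}

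\subsection{Symmetric braids}

We show that the equations \eqref{edge} can force two points to move as $z$ and $-z$.

Put
\[
R=\{0,\infty,1,-1,2,-2\},\qquad X=S^2\setminus R,\qquad E=\pi_1(X,z_0),
\]
where the base point $z_0$ will be chosen below. Let $C=R\cup\{z_0,-z_0\}$. The map $X\to\cM(C)$ which keeps $R$ fixed and puts the last two points at $z,-z$ induces a homomorphism $\iota\colon E\to P(C)$.

\begin{definition}
A vertex $v$ is \emph{symmetric} if $C_v=C$ and the following loops are attached to it, with $f'_e=f_e$ on each of them:
\begin{itemize}
\item[1)] finitely many loops which carry pure braids on $R$ that generate $P(R)$;
\item[2)] one loop which carries the half turn $(e^{\pi\mathrm{i}t}c)_{c\in C}$, $0\le t\le1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{sym}
An element $x\in P(C)$ satisfies the equations of these loops if and only if $x\in\iota(E)$.
\end{lemma}

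\begin{proof}
The equations 1) say that the image of $x$ in $P(R)$ is central, hence trivial. The fiber of $\cM(C)\to\cM(R)$ is
\[
X_2=\{(z,z')\in X\times X\mid z\ne z'\}.
\]
Since $\cM(R)$ is aspherical, the solutions of 1) form the subgroup $\pi_1(X_2)$ of $P(C)$.

The half turn is a constant path in $\cM(C)$. So equation 2) says that $x$ is fixed by the involution $\tau$ of $\cM(C)$ which exchanges the labels $c$ and $-c$. This involution preserves $X_2$, where it is given by $\tau(z,z')=(-z',-z)$. Its fixed set in $X_2$ is $\{z'=-z\}$. Hence all elements of $\iota(E)$ are solutions.

Conversely, let $x\in\pi_1(X_2)$ be fixed by $\tau_*$. Lift $\tau$ to an involution $\tilde\tau$ of the universal cover of $X_2$ which fixes a lift $\tilde b$ of the base point. Then $\tilde\tau$ also fixes $x\cdot\tilde b$. The universal cover is a contractible manifold. By Smith theory \cite[Ch.~III]{Br}, the fixed submanifold of $\tilde\tau$ is acyclic modulo $2$, and hence connected. A path in it from $\tilde b$ to $x\cdot\tilde b$ projects to a loop in $\{z'=-z\}$ which represents $x$.
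\end{proof}

Let $C_*=\{z_0,-z_0,1,2\}$. The cross ratio identifies $\cM(C_*)$ with $S^2\setminus\{0,1,\infty\}$, so $F:=P(C_*)$ is free of rank two. The composite $\theta\colon E\to F$ of $\iota$ with the restriction to $C_*$ is induced by
\[
q(z)=\frac{(z-1)(z+2)}{(z-2)(z+1)}.
\]
This map has degree two. Its fibers over $0$, $1$ and $\infty$ are $\{1,-2\}$, $\{0,\infty\}$ and $\{2,-1\}$, so none of these three values is critical.

Choose a closed disk $D\subset S^2$ which has $0,1,\infty$ in its interior and contains neither critical value. Then $q^{-1}(D)$ consists of two disks $D_1,D_2$ separated by an annulus. Take $z_0\in\partial D_1$. Let $a,b,c$ be standard loops in $D$ around the three punctures, based at $q(z_0)$. Thus $F$ is free on $a,b$, and $abc=1$. Lift these loops to both disks, and join their base point on $\partial D_2$ to $z_0$ by an arc in the annulus. The image of this arc lies in the disk complementary to $D$, so it is null-homotopic. We obtain a standard system of generators $(a_1,b_1,c_1,a_2,b_2,c_2)$ of $E$, with product $1$, which $\theta$ sends to $(a,b,c,a,b,c)$.

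\begin{lemma}\label{hurwitz}
For every $w\in F$ there is an orientation preserving homeomorphism $\phi_w$ of $S^2$, which fixes $z_0$ and preserves $R$, such that $\theta_w:=\theta\circ(\phi_w)_*$ sends the standard generators to
\[
(a,\ b,\ c,\ waw^{-1},\ wbw^{-1},\ wcw^{-1}).
\]
\end{lemma}

\begin{proof}
The Hurwitz move $(g,h)\mapsto(ghg^{-1},g)$ on two adjacent entries of the tuple is realized by precomposition with a half twist, and so is its inverse. Let $\mathbf b$ be a block of adjacent entries with product $1$, and let $g$ be the entry to its left. We may move $g$ across $\mathbf b$ while conjugating the entries of $\mathbf b$, which gives $(g\mathbf bg^{-1},g)$. We may also move it across while conjugating $g$, which gives $(\mathbf b,g)$. Hence the second block of $(a,b,c,a,b,c)$ can be brought next to $a$ or $b$, conjugated by that entry or its inverse, and brought back. Since $a$ and $b$ generate $F$, the lemma follows.
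\end{proof}

\subsection{The word problem}

We chain the homomorphisms $\theta$ and $\theta_w$ together.

For $w\in F$, let $N_w$ be the normal closure of $[w,a]$ and $[w,b]$.

\begin{lemma}\label{N}
There are $w_1,\dots,w_r\in F$ such that membership in $N=N_{w_1}\cdots N_{w_r}$ is undecidable.
\end{lemma}

\begin{proof}
By the Novikov--Boone theorem there is a finitely presented group $\Gamma_0$ with unsolvable word problem. By the Higman--Neumann--Neumann theorem, $\Gamma_0*\langle t\rangle$ embeds in a group $\Gamma=\langle a,b\mid w_1,\dots,w_r\rangle$. See \cite[Ch.~IV]{LS} for both results. Express $t$ and the generators of $\Gamma_0$ as words in $a,b$, and let $u$ be a word in the generators of $\Gamma_0$.

If $u=1$ in $\Gamma_0$, then $u$ is a product of conjugates of the $w_i^{\pm1}$. These are central in $F/N$, so $[u,t]\in N$. Conversely, if $[u,t]\in N$, then $u$ commutes with $t$ in $\Gamma$, and hence in $\Gamma_0*\langle t\rangle$. So $u=1$ in $\Gamma_0$.
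\end{proof}

Let $G$ be a cycle with consecutive vertices $*,u_1,v_1,\dots,u_r,v_r$, with loops attached. We define paintings $f$ and $f^g$, for $g\in F$, as follows.
\begin{itemize}
\item The vertices $u_i$ and $v_i$ are symmetric.
\item The vertex $*$ carries the set $C_*$ and two loops, whose braids are pure and generate $F$.
\item The edge from $u_i$ to $v_i$ carries the track of $R\cup\{z_0\}$ under an isotopy from the identity to $\phi_{w_i}$.
\item All other edges of the cycle carry the constant braid on $C_*$.
\end{itemize}
This defines $f$. The painting $f^g$ is the same, except that the edge from $v_r$ to $*$ carries a pure braid on $C_*$ which represents $g^{-1}$.

\begin{prop}\label{word}
The painting $f$ is homotopic to $f^g_A$ for some set $A$ of edges if and only if $g\in N$.
\end{prop}

\begin{proof}
We apply Lemma \ref{moduli}. The loops at $*$ say that $x_*=1$. By Lemma \ref{sym}, the other loops say that $x_{u_i}=\iota(y_i)$ and $x_{v_i}=\iota(y_i')$ with $y_i,y_i'\in E$. The group $E$ injects into $P(R\cup\{z_0\})$, and the isotopy carries a loop $y$ of the point $z_0$ to the loop $\phi_{w_i}\circ y$. So the edge from $u_i$ to $v_i$ says that $y_i'=(\phi_{w_i})_*y_i$. The remaining edges say that there are $g_0,\dots,g_r\in F$ with
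\begin{equation}\label{chain}
g_0=1,\qquad g_r=g,\qquad(\theta(y_i),\theta_{w_i}(y_i))=(g_{i-1},g_i)\quad(1\le i\le r).
\end{equation}

The image of $(\theta,\theta_w)\colon E\to F\times F$ is generated by $(a,a)$, $(b,b)$, $(a,waw^{-1})$ and $(b,wbw^{-1})$. It contains the diagonal, and therefore it contains $\{1\}\times N_w$. The two entries of each generator agree modulo $N_w$. Hence the image is $\{(h,h')\mid h^{-1}h'\in N_w\}$. So \eqref{chain} has a solution exactly when $g\in N_{w_1}\cdots N_{w_r}$.
\end{proof}

\section{Uniqueness: the six dimensional case}

Throughout this section $d=2$. We turn the graph of Section 3 into a skeleton over a square.

\subsection{Construction}

Consider the hexagonal lattice with vertices in $\Z^2$ in which the edge vectors leaving each vertex are either $(1,0),(0,1),(-1,-1)$ or their negatives. The graph $G$ is planar, so it is obtained from a finite subgraph $H$ of this lattice by contracting disjoint trees, one for each vertex $v$. Put the constant braid on $C_v$ over every edge of the tree of $v$, and keep the given braids on the other edges. The equations \eqref{edge} say that the unknown is constant on each tree. So Proposition \ref{word} also holds over $H$. We denote the graph of strands over $H$ by $Y$, and its map to the plane by $\pi$.

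We now make $Y$ trivalent. Let $y$ be a vertex of $Y$, and let $u,u',u''$ be the lattice edge vectors at $\pi(y)$. If no strand leaves $y$ in the direction $u$, attach to $y$ a \emph{stub}, which maps to the segment from $\pi(y)$ to $\pi(y)+tu$. To the end of the stub attach two \emph{rays}, in the directions $-u'$ and $-u''$. The numbers $t\in(0,1/3)$ are chosen rational, and different for different stubs. We stop the rays at the boundary of a large square $\Delta$ with integer vertices. Call the resulting graph $S$.

Each lattice edge lies on a line on which one of $\alpha_1$, $\alpha_2$, $\alpha_1-\alpha_2$ is an integer. On a ray the corresponding constant is congruent to $\pm t$ modulo $\Z$. Therefore the rays avoid the corners of $\Delta$, and the image of a ray meets the images of the other edges in finitely many points.

The graph $S$ is a skeleton. At a trivalent vertex we take a translate of $\min(0,\alpha_1,\alpha_2)$ or of $\min(0,-\alpha_1,-\alpha_2)$. Along an edge we take $\min(0,\ell)$, where $\ell=0$ is a primitive equation of its line. These functions are unimodular. At $\partial\Delta$ this holds because any two of $\alpha_1$, $\alpha_2$, $\alpha_1-\alpha_2$ form a basis of the integral linear forms. Fix a positive compatible function $\rho$ with rational coefficients.

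In the middle third of each edge $e$ of $H$, choose a closed interval $J_e$ which meets no ray. Reparametrize all braids so that they are constant outside these intervals. Extend each of the paintings $f$ and $f^g_A$ to the stubs by constants. Then extend it along the rays, avoiding the finitely many possible collisions. One extension serves for all $g$ and $A$.

\begin{lemma}\label{iso}
Let $f'=f^g_A$. The $T$-manifolds with ingredients $(\Delta,S,\rho,f)$ and $(\Delta,S,\rho,f')$ are isomorphic if and only if $f|_Y$ and $f'|_Y$ are homotopic.
\end{lemma}

\begin{proof}
The three directions at a trivalent vertex add up to zero. So from any point of $S$ we can follow a path on which a generic linear function increases, until we reach $\partial\Delta$. Thus every component of $S$ contains a ray. A generic point of a ray is alone in its fiber. By unique lifting, the only homeomorphism of $S$ over $\Delta$ is the identity. By Theorem \ref{KT} b), the manifolds are isomorphic if and only if $f$ and $f'$ are homotopic on $S$.

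A homotopy on $S$ restricts to $Y$. Conversely, a solution of \eqref{edge} gives a homotopy on $Y$ which at each time is constant along the strands outside the intervals $J_e$. Extend it to the stubs by constants. Over each of the finitely many points where a ray meets another edge, choose paths for the remaining points of the fiber which avoid each other and the paths already chosen. This is possible because forgetting points is a fibration of configuration spaces with connected fibers. On the rest of the rays there is no injectivity condition, and the homotopy extends because $S^2$ is simply connected.
\end{proof}

\subsection{Model up to equivariant diffeomorphisms}

We show that a small change of the symplectic form erases the painting.

\begin{prop}\label{deform}
Let $(M,\sigma)$ and $(M',\sigma')$ be given by $(\Delta,S,\rho)$ and any two paintings. There is an equivariant diffeomorphism $\Psi\colon M\to M'$ such that $\Psi^*\sigma'$ is cohomologous to $\sigma$ and is joined to $\sigma$ by a path of invariant symplectic forms.
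\end{prop}

\begin{proof}
\textbf{Step 1.} We move the edges of $S$ apart. Let $c$ be a real $1$-cycle of $S$ relative to its ends on $\partial\Delta$. For each vertex $x$ define $\delta_x\in\R^2$ by $\det(u_e,\delta_x)=c_e$, where $e$ runs over the edges leaving $x$ and $u_e$ is the primitive direction of $e$. At a trivalent vertex these equations are consistent, since both sides add up to zero. At an end we also require $\delta_x$ to be tangent to $\partial\Delta$. Moving each vertex by $t\delta_x$ preserves the directions of the edges, and it translates the line of $e$ by the amount $tc_e$. For small $t$ we obtain a skeleton $S_t$.

Let $e\ne e'$ be parallel edges whose images meet, oriented in the same way. Take a path through $e$, from $\partial\Delta$ to $\partial\Delta$, on which a generic linear function is monotone. The map $\pi$ is injective on this path, and consecutive edges of the path are not parallel. So the path does not contain $e'$, and it is a relative cycle with $c_e\ne c_{e'}$. A generic $c$ therefore has $c_e\ne c_{e'}$ for all such pairs. Fix such a $c$.

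For small $t\neq0$, only finitely many fibers of $S_t\to\Delta$ have more than one point. Any two paintings of $S_t$ are then homotopic, because configuration spaces are connected and $S^2$ is simply connected.

\textbf{Step 2.} We realize this motion by a change of the symplectic form. Let $\rho_t$ be the function compatible with $S_t$ which equals $\rho$ near one corner of $\Delta$. Its slopes at the corners are independent of $t$, and its values there are affine in $t$.

An element of ${\rm H}^2_T(M^T;\R)$ consists of a vector in $\mathfrak t^*$ for each fixed component and a number for each fixed sphere. For the class of $(\sigma,\mu)$ these are the momentum values and the areas. Let $\kappa$ have the vector $\delta_x$ at each isolated fixed point $x$, and the vector $0$ and the number $\frac{d}{dt}\rho_t(v)$ at the sphere over each corner $v$.

We claim that $\kappa$ extends to $M$. Since $M$ is equivariantly formal \cite{Ki}, the Chang--Skjelbred lemma \cite{CS} reduces this to extending $\kappa$ over the fixed set of each circle in $T$. The components of these sets which are not fixed by $T$ are the spheres over the edges of $S$ and the $4$-manifolds over the sides of $\Delta$. For a sphere with poles $x,x'$, the condition is that $\delta_x-\delta_{x'}$ be parallel to the edge, which is true.

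The $4$-manifold $L$ over a side carries a circle action with two fixed spheres and $k$ isolated fixed points, all with weights $\pm1$. The space ${\rm H}^2_{S^1}(L;\R)$ has dimension $k+3$. It injects into the corresponding space for the fixed set, which has dimension $k+4$. Let $h_-<h_+$ be the momentum values of the spheres, $A_\pm$ their areas, and $h_1,\dots,h_k$ the other critical values. The Duistermaat--Heckman function has an initial slope $\nu$, which is a Chern number up to sign, and the slope drops by one at each $h_i$. Hence
\[
A_+-A_-=\nu(h_+-h_-)-\sum_i(h_+-h_i).
\]
This linear relation holds on an open set of equivariant classes, so it is the equation of the image. It is satisfied by the data of $(S_t,\rho_t)$ for all small $t$, and hence by $\kappa$. This proves the claim.

Represent the extension by an equivariantly closed form $(\eta,\varphi)$. For small $t$ the form $\sigma+t\eta$ is symplectic, with momentum map $\mu+t\varphi$. It has momentum image $\Delta$, skeleton $S_t$ and Duistermaat--Heckman function $\rho_t$.

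\textbf{Step 3.} Do the same on $M'$, and fix a small $t\ne0$. By Step 1 and Theorem \ref{KT} b), there is an equivariant diffeomorphism $\Psi$ with $\Psi^*(\sigma'+t\eta')=\sigma+t\eta$. This gives the path of forms. The map $S_t\to\Delta$ is injective over all but finitely many points, so $\Psi$ induces the identity of $S_t$. Therefore the equivariant classes of $\Psi^*\sigma'$ and $\sigma$ have the same restriction to $M^T$. Restriction to $M^T$ is injective \cite{Ki}, so the two classes are equal.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The paintings $f^g_A$ are built by concatenation from finitely many fixed braids, which we replace once and for all by rational piecewise linear ones. So a finite description $(\Delta,S,\rho,f^g_A)$ can be computed from $(g,A)$. Enumerate the pairs $(g,A)$, starting with $(1,\emptyset)$, which gives $f$. Theorem \ref{KT} c) provides compact, simply connected symplectic $6$-manifolds $M_0,M_1,\dots$ with these ingredients. By Proposition \ref{deform} we may write $M_j=(M,\sigma_j)$ so that i) and ii) hold.

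By Proposition \ref{word} and Lemma \ref{iso}, $g\in N$ if and only if one of the finitely many manifolds indexed by the pairs $(g,A)$ is isomorphic to $M_0$. An algorithm as in iii) would therefore decide membership in $N$, contrary to Lemma \ref{N}. \hfill$\Box$

\section{Existence}

Throughout this section $d=5$. We use paintings over $2$-dimensional complexes, which need not exist.

\subsection{Diophantine equations}

We encode a system of equations in an immersion of $2$-complexes.

By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a finite system $\mathcal E$, consisting of $x_0=1$ and equations of the forms $x_i+x_j=x_k$ and $x_ix_j=x_k$, has a solution in integers. We will represent the unknowns by linking numbers. To force one of them to be $\pm1$ we use the following result.

\begin{theorem}[Castel \cite{Ca}; see also \cite{CKM}]\label{castel}
Let $\beta_1,\dots,\beta_5$ be the standard generators of the braid group $B_6$. Every endomorphism of $B_6$ with noncyclic image has the form $\beta_i\mapsto\gamma\beta_i^{\varepsilon}\gamma^{-1}\zeta$, where $\gamma\in B_6$, $\varepsilon=\pm1$ and $\zeta$ is central.
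\end{theorem}

\begin{prop}\label{dioph}
From $\mathcal E$ one can compute a finite rational simplicial $2$-complex $B\subset\R^4$ and a simplicial immersion $p\colon Y\to B$ of a finite complex, such that $p$ has a painting if and only if $\mathcal E$ has an integer solution.
\end{prop}

\begin{proof}
We start with the $2$-complex $B$ of a group presentation. Each generator comes with a set of \emph{sheets} in $\{1,\dots,6\}$ and a permutation of that set. The generators are:
\begin{itemize}
\item $\beta_1,\dots,\beta_5$, on all six sheets, where $\beta_i$ exchanges $i$ and $i+1$;
\item one generator $t_i$ for each unknown $x_i$, acting trivially on $\{1,2\}$;
\item two generators $u,v$ for each equation $x_ix_j=x_k$, acting trivially on $\{1,2,3\}$.
\end{itemize}
Each relator also comes with a set of sheets. The relators are:
\begin{itemize}
\item[1)] the braid relations, on all six sheets;
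\item[2)] $\beta_1^2\beta_3^{-2}t_0^{-1}$, on $\{1,2\}$;
\item[3)] $t_it_jt_k^{-1}$ on $\{1,2\}$, for each equation $x_i+x_j=x_k$;
\item[4)] for each equation $x_ix_j=x_k$, the relator $[u,v]$ on $\{1,2,3\}$, and on $\{1,2\}$ the relators
\[
u,\quad v,\quad huh^{-1}t_0^{-1},\quad h'uh'^{-1}t_i^{-1},\quad hvh^{-1}t_j^{-1},\quad h'vh'^{-1}t_k^{-1}.
\]
\end{itemize}
Here $h=\beta_2$ and $h'=\beta_2\beta_1$. Read from left to right, they carry $(1,2)$ to $(1,3)$ and $(2,3)$ respectively. Each relator can be read starting from each of its sheets, and it returns to that sheet.

Let $Y_0$ have the vertices $1,\dots,6$, one edge for each sheet of each generator, and one $2$-cell for each sheet of each relator. It is immersed in $B$. Put $Y=Y_0\sqcup B\sqcup B\sqcup B$. Given a painting of $Y$, we can use fiberwise M\"obius transformations to make it equal to $0,1,\infty$ on the three copies of $B$. Then $Y_0$ is painted with values in $\C$. Conversely, a $\C$-valued painting of $Y_0$ extends to $Y$ by three constants near $\infty$.

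Let $f$ be a $\C$-valued painting of $Y_0$. If a word $w$ lifts to closed loops at the sheets $a$ and $b$, let $\lk_{ab}(w)$ be the winding number of the difference of the two values of $f$ along these loops. Put $x_i=\lk_{12}(t_i)$.

By 1), $f$ defines an endomorphism of $B_6$ which sends $\beta_i$ to a braid with permutation $(i\ \,i{+}1)$. Its image is not cyclic, so Theorem \ref{castel} applies. The braid $\gamma$ is pure, since its permutation commutes with all transpositions. The image of $\beta_1^2\beta_3^{-2}$ is $\gamma\beta_1^{2\varepsilon}\beta_3^{-2\varepsilon}\gamma^{-1}$, so 2) gives $x_0=\varepsilon$. After replacing $f$ by its complex conjugate if necessary, we have $x_0=1$. The relators 3) give the additive equations.

In 4), write $f_1,f_2,f_3$ for the values of $f$ on the three sheets. The function $(f_3-f_1)/(f_2-f_1)$ sends $u$ and $v$ to commuting elements of the free group $\pi_1(\C\setminus\{0,1\})$. Their winding numbers around $0$ and $1$ are $\lk_{13}-\lk_{12}$ and $\lk_{23}-\lk_{12}$. By the other relators in 4), these are $(1,x_i)$ for $u$ and $(x_j,x_k)$ for $v$. Commuting elements of a free group lie in a cyclic subgroup, so the two vectors are proportional. Thus $x_k=x_ix_j$.

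Conversely, suppose that $(x_i)$ solves $\mathcal E$. Paint $\beta_i$ by the standard braid, and $t_i$ by a braid with linking number $x_i$. Paint $u$ by a braid in which the first two points are at rest, while the third winds once around the first and $x_i$ times around the second. Paint $v$ by the $x_j$-th power of that braid. A pure braid on two strands is trivial when its linking number vanishes. So each relator is a null-homotopic loop of configurations of its sheets, and the painting extends over the $2$-cells.

Finally, triangulate $B$ and $Y$ compatibly, and map $B$ to $\R^4$ with its vertices at rational points in general position. This map is an immersion with finitely many multiple points. Replace $B$ by its image and subdivide. This adds injectivity conditions over finitely many points only, and they can be met by a small perturbation of a painting.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

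Let $p\colon Y\to B$ be as in Proposition \ref{dioph}. We compute a list of fixed point data which is realizable if and only if $p$ has a painting. The proof has four steps. Every requirement below that something be small or generic is a decidable condition on finitely many rational polyhedra, so suitable rational choices can be found by a search.

\medskip\noindent
\textbf{Step 1.} \emph{The polytope.} Identify $\R^4$ with the hyperplane $\alpha_5=1$ of $\R^5$. Let $\Delta$ be a rational Delzant polytope close to the unit ball, so that its facets have small diameter. Such polytopes exist: take a rational polytope close to the ball, and add to it a small Delzant polytope whose normal fan refines its normal fan. Denote the facets of $\Delta$ by $F_i$, and their primitive inequalities by $\lambda_i\ge0$. By radial projection we regard $B$ as a subset of $\partial\Delta$.

Let $\tau$ be a closed simplex of $Y$. Call a facet \emph{central} for $\tau$ if it meets $p(\tau)$. Let $K(\tau)$ be the union of all facets which meet a central facet, and let $U(\tau)$ be a small open polyhedral neighborhood of $K(\tau)$ in $\Delta$. If the facets and the neighborhoods are small enough, then for all simplices $\tau_1,\dots,\tau_k$
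\begin{equation}\label{nerve}
\overline{U(\tau_1)}\cap\dots\cap\overline{U(\tau_k)}\ne\emptyset\quad\Longrightarrow\quad p(\tau_1)\cap\dots\cap p(\tau_k)\ne\emptyset.
\end{equation}

In the disjoint union of the sets $U(\tau)$, identify $(\tau,\alpha)$ with $(\tau',\alpha)$ whenever $\tau\cap\tau'\ne\emptyset$. By unique lifting, two simplices which meet coincide over all of $p(\tau)\cap p(\tau')$. Together with \eqref{nerve}, this shows that the identification is an equivalence relation. The quotient $W$ is Hausdorff, and the natural map $\pi\colon W\to\Delta$ is a local homeomorphism.

If $p$ has a painting $f$, then so has $\pi$. To see this, for each $\alpha\in\bigcup U(\tau)$ choose a vertex common to all $p(\tau)$ with $\alpha\in\overline{U(\tau)}$. Choose also a neighborhood of $\alpha$ which meets no other set $\overline{U(\tau)}$. Using a subordinate partition of unity as barycentric coordinates, we get a continuous map $r\colon\bigcup U(\tau)\to B$ with $r(U(\tau))\subset p(\tau)$. Send $(\tau,\alpha)\in W$ to the point of $\tau$ over $r(\alpha)$. This map $W\to Y$ sends each fiber of $\pi$ injectively into a fiber of $p$. Its composite with $f$ is a painting.

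\medskip\noindent
\textbf{Step 2.} \emph{The skeleton.} We start from the region $W\times[0,\infty)$, with last coordinate $s$, and cut off some compact faces. To cut a face $L_1=\dots=L_k=0$ at depth $\epsilon$ means to impose $L_1+\dots+L_k\ge\epsilon$ near it, where $L_j\ge0$ are the primitive inequalities of the facets which contain it. This is the toric blow-up, and for small $\epsilon$ it preserves unimodularity. Each depth is chosen small in comparison with the earlier ones.

First, for $i=1,2,\dots$ in turn, cut the face $s=\lambda_i=0$ over each copy of $F_i$ in $W$ which comes from an inclusion $F_i\subset K(\tau)$. Use a depth $a_i$ which depends only on $i$. The new facets are given by $s+\lambda_i\ge a_i$. Let
\[
\Delta'=\{\alpha\mid\lambda_i(\alpha)\ge a_i\text{ for all }i\},
\]
with facets $F_i'$. If $F_i$ is central for $\tau$, then every facet which meets $F_i$ has been used over $U(\tau)$. So the face $s=0$, $\lambda_i=a_i$ over $U(\tau)$ is a copy of $F_i'$, and it lies over the interior of $\Delta$.

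Secondly, cut these copies of the $F_i'$ one after another, each at its own depth $\delta$. The new facets are given by $2s+\lambda_i\ge a_i+\delta$. We call the projections to $W$ of these facets, after all cuts have been made, the \emph{slabs}. Each slab is mapped by $\pi$ homeomorphically onto a convex $5$-dimensional polytope in the interior of $\Delta$. The faces cut in the second round have been removed entirely, so the union $S_0$ of the slabs contains their projections.

The final region is $\{s\ge-\psi\}$, where $\psi\colon W\to\R$ is locally unimodular and has compact support. Hence $S=Z(\psi)\subset W$ is a skeleton. It contains $S_0$, because the slope of $\lambda_i/2$ is not integral.

We perturb the depths $\delta$ so that the following holds.
\begin{itemize}
\item[$(*)$] If $e$ is an edge of a slab $Q$, then the line through $\pi(e)$ contains no vertex of $\Delta$, and the only vertices of $S$ which map to this line are the two ends of $e$.
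\end{itemize}
This is possible for the following reason. The edge $e$ lies over the interior of $\Delta$, so it lies in the wall between $Q$ and another domain on which $\psi$ is affine. Changing the depth of $Q$ translates this wall, and so moves the line through $\pi(e)$ to a disjoint line. It moves no vertex outside $Q$. A vertex of $Q$ on this line is an end of $e$, by convexity. So $(*)$ fails only on finitely many proper affine subspaces of the space of depths.

Let $j_0\colon\partial\Delta\to\partial\Delta'$ be the radial projection. Since the $a_i$ are small, $j_0(p(\tau))$ lies in the union of those $F_i'$ for which $F_i$ is central for $\tau$. Thus
\[
j(y)=(\tau,j_0(p(y))),\qquad y\in\tau,
\]
defines a continuous map $j\colon Y\to S_0$. Distinct points in a fiber of $p$ lie in disjoint simplices, so $j$ sends them to distinct points in one fiber of $\pi$. Therefore a painting of $S_0$ gives a painting of $p$.

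Choose a positive rational function $\rho$ compatible with $S$. Let $\mathcal D$ be the list of fixed point data which is read from $(\Delta,S,\rho)$ as in Section 2.2.

\medskip\noindent
\textbf{Step 3.} \emph{If $p$ has a painting, then $\mathcal D$ is realizable.} By Step 1, $W$ has a painting, and we restrict it to $S$. Theorem \ref{KT} c) gives a $T$-manifold of dimension $12$ with fixed point data $\mathcal D$.

\medskip\noindent
\textbf{Step 4.} \emph{If $\mathcal D$ is realizable, then $p$ has a painting.} Let $M$ be any $12$-dimensional $T$-manifold with fixed point data $\mathcal D$. Its momentum image is the convex hull of the momentum values in $\mathcal D$, which is $\Delta$. The set of values over which the reduced space is a point is a union of closed faces \cite{KT20}. There is a sphere over each vertex, so this set is empty. Thus $M$ is tall and $\Sigma=S^2$. By Theorem \ref{KT} a), $M_{\rm exc}$ has a painting. It remains to embed $S_0$ in $M_{\rm exc}$ over $\Delta$.

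Let $Q$ be a slab. By $(*)$, for each vertex $x$ of $Q$ there is exactly one fixed point $x'\in M$ with $\mu(x')=\pi(x)$, and it has the weights of $x$. Let $H_Q\subset T$ be the stabilizer, of order two, which the local model assigns to the interior of $Q$. The weights of $x$ which are trivial on $H_Q$ are exactly the five along the edges of $Q$, and they are linearly independent. So the component $L_Q$ of the fixed set of $H_Q$ through $x'$ is a toric manifold. Its momentum polytope has the same tangent cone at $\pi(x)$ as $\pi(Q)$.

Each edge of this polytope ends at the image of a fixed point. By $(*)$, $L_Q$ therefore contains $y'$ for every vertex $y$ of $Q$ adjacent to $x$. Repeating the argument, we find that $L_Q$ contains $y'$ for all vertices $y$ of $Q$, and that $\mu(L_Q)=\pi(Q)$. This gives a homeomorphism $Q\to L_Q/T$ over $\Delta$. Its image lies in $M_{\rm exc}$, because over the interior of $\Delta$ all nonexceptional orbits are free.

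Suppose that two slabs $Q_1,Q_2$ meet. Then they have a common vertex $x$, and $x'\in L_{Q_1}\cap L_{Q_2}$. By unique lifting in $M_{\rm exc}$, the two homeomorphisms agree over the convex set $\pi(Q_1)\cap\pi(Q_2)$. So they fit together to give a continuous map $S_0\to M_{\rm exc}$.

Suppose conversely that $L_{Q_1}$ and $L_{Q_2}$ meet. Their intersection is a compact invariant symplectic submanifold, so it contains a fixed point. By $(*)$, this point corresponds to a common vertex of $Q_1$ and $Q_2$. By unique lifting in $S$, the two slabs coincide over $\pi(Q_1)\cap\pi(Q_2)$. Hence $S_0\to M_{\rm exc}$ is injective. The painting of $M_{\rm exc}$ now gives a painting of $S_0$, and by Step 2 a painting of $p$.

\medskip
By Steps 3 and 4 and Proposition \ref{dioph}, $\mathcal D$ is realizable if and only if $\mathcal E$ has an integer solution. This proves Theorem \ref{B}. \hfill$\Box$

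\section{Higher dimensions}

\begin{proof}[Proof of Corollary \ref{C}]
Let $M$ be a $2n$-dimensional manifold with an action of an $m$-torus $T$. We let a torus act on $M\times S^2$ in one of two ways.
\begin{itemize}
\item[1)] The torus is $T\times S^1$, and the new circle $H$ rotates $S^2$. This replaces $(m,n)$ by $(m+1,n+1)$.
\item[2)] The torus is $T$. It acts on $M$ through $(t_1,t_2,\dots)\mapsto(3t_1,t_2,\dots)$, and it rotates $S^2$ by $t_1$. We let $H\cong\Z/3\Z$ be the kernel of the action on $M$. This replaces $(m,n)$ by $(m,n+1)$.
\end{itemize}
Both actions are effective. Let $\chi$ be the character by which the torus rotates $S^2$. The fixed set of $H$ consists of two copies of $M$. On their normal bundles $H$ acts by the two different characters $\chi|_H$ and $\chi^{-1}|_H$. So $M$ can be recovered from the product, and two products are isomorphic if and only if the original manifolds are. Starting from Theorem \ref{A} and repeating these operations, we obtain for all $2\le m<n$ a computable sequence of manifolds for which isomorphism is undecidable.

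The same operations can be performed on lists of fixed point data, and they preserve realizability. Conversely, suppose that $M'$ realizes the new list. Let $M_+$ be the union of those components of the fixed set of $H$ on whose normal bundle $H$ acts by $\chi|_H$. With the action of the quotient by $H$, this manifold has the original fixed point data, after a translation of the momentum map. To see that $M_+$ is connected, take a generic element of the Lie algebra on which the weight $\chi$ is positive. The minimum of the corresponding Hamiltonian on any component of $M_+$ is a local minimum on $M'$, and $M'$ has only one local minimum set. So the original list is realizable. Starting from Theorem \ref{B}, we reach all $5\le m<n$.
\end{proof}

\begin{remark}
Three questions are left open.
\begin{itemize}
\item[i)] Our method needs a torus of dimension at least two. It does not settle the isomorphism problem for Hamiltonian circle actions on simply connected manifolds of dimension six or more.
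\item[ii)] The dimension twelve in Theorem \ref{B} comes from immersing a $2$-complex in the $4$-sphere $\partial\Delta$. We do not claim that it is the smallest possible.
\item[iii)] Our examples have fixed spheres. We do not know whether the theorems remain true when all fixed points are required to be isolated.
\end{itemize}
\end{remark}

\end{document}
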